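\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{informal}{Informal Theorem}

\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}

\title{Learning Weakly Monotone Problems on Product Distributions:\\
The Price Is Logarithmic in the Domain Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

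\begin{document}
\maketitle

\begin{abstract}
A learning problem on product distributions is weakly monotone if its optimal value
does not decrease when the distribution becomes stochastically larger. Guo, Huang,
Tang, and Zhang (COLT 2021) showed that $\tilde O(\frac{nk}{\epsilon^2})$ samples
suffice for any problem with $n$ independent coordinates of $k$ possible values each,
and that $\tilde O(\frac{n}{\epsilon^2})$ suffice under a stronger notion of
monotonicity. We show that under the weak notion the dependence on $k$ is
logarithmic, up to a $\log\log k$ factor.
(1) Every weakly monotone problem can be learned from
$O(\frac{n}{\epsilon^2}\log\frac{nk}{\delta})$ samples.
(2) Some weakly monotone problems need $\Omega(\frac{n\log k}{\log(n\log k)})$ samples
for constant $\epsilon$, and one on $[0,1]^2$ cannot be learned at all.
(3) If the optimal value is monotone up to a fixed factor $\alpha<1$, then
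$\Theta(\frac{n\log k}{\epsilon^2})$ samples are sufficient and necessary for getting
an $\alpha$ fraction of it minus $\epsilon$, once $k\ge\mathrm{poly}(n/\epsilon)$.
The upper bounds preserve the guarantee of any approximation algorithm for known
distributions. They extend to continuous domains whenever hypotheses may round their
inputs down.
\end{abstract}

\section{Introduction}

\begin{quote}
\em When solving a given problem, try to avoid solving a more general problem as an
intermediate step. \hspace*{\fill} --- Vapnik~\cite{Vapnik}
\end{quote}

\noindent
Many problems in Bayesian optimization ask for an auction, a stopping rule, or a
search policy that does well on $n$ independent random inputs. When their
distributions are known only through samples, this is a learning problem: choose a
hypothesis whose expected reward is within $\epsilon$ of the optimum, with probability
$1-\delta$. One way to solve it is to learn the whole distribution first. We would
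like to know which properties of the problem allow us to use far fewer samples.

\subsection{Generalization from Finite Domains and Strong Monotonicity}

Guo, Huang, Tang, and Zhang~\cite{GHTZ} proved two bounds that hold however complex
the hypotheses are. If each coordinate has $k$ possible values, then
$O(\frac{nk}{\epsilon^2}\log\frac1\delta)$ samples determine the distribution up to
total variation distance $\epsilon$, and some problems need
$\Omega(\frac{nk}{\epsilon^2})$. If the problem is \emph{strongly monotone}, then
$O(\frac{n}{\epsilon^2}\log\frac n\epsilon\log\frac{n}{\epsilon\delta})$ samples
suffice regardless of $k$.

Strong monotonicity, which originates in auction theory~\cite{DHP,GHZ}, is a
requirement on the optimal \emph{hypothesis}: it must keep its reward when run on a
stochastically larger distribution. \emph{Weak monotonicity} only asks that the optimal
\emph{value} not decrease. The two differ on natural problems. The optimal revenue of a
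single-parameter auction is monotone, but strong monotonicity fails beyond matroid
constraints~\cite{CHMY}. Moreover, when the optimal hypothesis is hard to compute, an
approximation algorithm may return hypotheses with no monotonicity at all.

\subsection{Our Contributions: the Sample Complexity under Weak Monotonicity}

Guo et al.~\cite{GHTZ} define both notions and point out that their method needs the
strong one. This leaves the following question.

\begin{quote}
\emph{Is monotonicity of the optimal value alone enough for learning from
$\tilde O(n/\epsilon^2)$ samples?}
\end{quote}

\paragraph{Previous Works on Weak Monotonicity.}
The closest results concern the semi-bandit model of Agarwal et al.~\cite{AGNZ}, in
which the learner sees only the coordinates that it probes. Zhuo and
Nagarajan~\cite{ZN} obtain regret $\tilde O(\sqrt{nkT})$ over $T$ rounds for weakly
monotone problems with supports of size $k$. This converts to
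$\tilde O(nk/\epsilon^2)$ samples, as many as without monotonicity. Hu and
Ghuge~\cite{HG} additionally assume that hypotheses have bounded variation in each
coordinate; their bound converts to $\tilde O(n^{3/2}/\epsilon^2)$ samples. Harada,
Kawase, and Sumita~\cite{HKS} remove $k$ under a condition on the level sets of the
values in a dynamic program. We are not aware of an earlier bound sublinear in $k$
from weak monotonicity alone, or of a sample complexity lower bound for weakly
monotone problems that grows with $k$.

\paragraph{Our Results.}
The answer is yes on domains of polynomial size, and no in general. Our first result
improves the dependence on $k$ exponentially.

\begin{informal}
Any weakly monotone problem with $n$ coordinates of $k$ possible values each can be
learned from $O(\frac{n}{\epsilon^2}\log\frac{nk}{\delta})$ samples.
\end{informal}

For $k=\mathrm{poly}(n/\epsilon)$, this is below the bound of~\cite{GHTZ} for strongly
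monotone problems. If hypotheses may round their inputs down, the samples themselves
provide a grid of that size, and continuous distributions are covered too.

One might expect the factor $\log k$ to be an artifact of the proof. Our second result
shows that it is not, and so separates weak from strong monotonicity for every
learning algorithm.

\begin{informal}
For constant $\epsilon$, some weakly monotone problems need
$\Omega(\frac{n\log k}{\log(n\log k)})$ samples. On $[0,1]^2$, there is a weakly
monotone problem for which no finite number of samples suffices.
\end{informal}

For constant $\epsilon$ and large $k$, the sample complexity is therefore
$\tilde\Theta(n\log k)$, the number of bits in one data point. Our third result is
tight in $n$, $k$, and $\epsilon$ simultaneously. It concerns optimal values that are
monotone up to a constant factor, a notion studied for multi-item revenue by
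Rubinstein and Weinberg~\cite{RW}.

\begin{informal}
Fix $0<\alpha<1$, and let $k\ge\mathrm{poly}(n/\epsilon)$. If the optimal value is
monotone up to a factor $\alpha$, then $\Theta(\frac{n\log k}{\epsilon^2})$ samples are
sufficient, and in the worst case necessary, for reward $\alpha\cdot\opt-\epsilon$.
\end{informal}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
& Upper bound & Lower bound & Previous upper bound\\
\hline
Weakly monotone, $k$ values & $O\big(\frac{n\log (nk)}{\epsilon^2}\big)$
 & $\Omega\big(\frac{n\log k}{\log(n\log k)}\big)$
 & $O\big(\frac{nk}{\epsilon^2}\big)$~\cite{GHTZ}\\
\hline
$\alpha$-monotone, $k$ values & $O\big(\frac{n\log (nk/\epsilon)}{\epsilon^2}\big)$
 & $\Omega\big(\frac{n\log k}{\epsilon^2}\big)$
 & $O\big(\frac{nk}{\epsilon^2}\big)$~\cite{GHTZ}\\
\hline
Weakly monotone on $[0,1]^n$ & - & $\infty$ & -\\
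\hline
\quad and closed under rounding & $O\big(\frac{n\log (n/\epsilon)}{\epsilon^2}\big)$
 & $\Omega\big(\frac{n}{\epsilon^2}\big)$~\cite{GHZ} & -\\
\hline
\end{tabular}
\caption{Sample complexity for constant $\delta$. Bounds without a citation are from
this paper. Section~\ref{sec:bounds} gives the parameter ranges of the lower bounds.}
\end{table}

\paragraph{Techniques.}
The algorithm looks for a plausible product distribution whose optimal hypothesis does
as well on the true distribution as predicted. A hypothesis that does worse
distinguishes the two distributions, so a multiplicative update reduces the relative
entropy between them. This argument is familiar from Trevisan, Tulsiani, and
Vadhan~\cite{TTV} and Hardt and Rothblum~\cite{HR}. The obstacle is that the update
creates correlations, while weak monotonicity only concerns product distributions.
We observe that \emph{one sample restores independence with no expected loss in
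relative entropy}. The idea is related to correlation rounding~\cite{BRS}, which also
removes correlations by conditioning. To define the plausible distributions, we
sandwich the empirical distribution as in~\cite{GHZ,GHTZ}.

The lower bounds for weak monotonicity hide the support of the distribution by
additive secret sharing. On finite domains, the main difficulty is to keep the optimal
value exactly monotone over all product distributions. We do so by absorbing the
errors of a pseudorandom construction into a quadratic scoring rule.

\section{Preliminaries}

\subsection{Model}

We use the model of~\cite{GHTZ}. A \emph{problem} is a class $\cH$ of measurable
hypotheses $h:\bT\to[0,1]$, where $\bT=T_1\times\dots\times T_n$ and each $T_i$ is a
finite subset of $\mathbb R$ or the interval $[0,1]$. For a product distribution
$\bD=D_1\times\dots\times D_n$ on $\bT$, let:
\[
h(\bD)=\E_{\bt\sim\bD}\big[h(\bt)\big]~,\qquad \opt(\bD)=\sup_{h\in\cH}h(\bD)~.
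\]
A learning algorithm knows $\bT$ and $\cH$, takes i.i.d.\ samples from an unknown
product distribution $\bD$, and returns a member of $\cH$. It may be randomized.
A hypothesis is an \emph{$\epsilon$-additive approximation} if
$h(\bD)\ge\opt(\bD)-\epsilon$. The \emph{product empirical distribution} $\bE$ is the
product of the empirical marginals. Throughout, distributions in bold are product
distributions, $k\ge2$, and $\epsilon,\delta\in(0,\frac12]$.

We write $\bP\succeq\bQ$ if each $P_i$ first-order stochastically dominates $Q_i$.
In that case the quantile coupling gives a \emph{downward kernel} $K$ with $K\bP=\bQ$.
This is a random map from $\bT$ to itself that acts on the coordinates independently
and never increases any of them.

\begin{definition}
For $0<\alpha\le1$, a problem is \emph{$\alpha$-monotone} if
$\opt(\bP)\ge\alpha\cdot\opt(\bQ)$ whenever $\bP\succeq\bQ$. It is \emph{weakly
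monotone} if it is $1$-monotone.
\end{definition}

\begin{definition}
A problem on $[0,1]^n$ is \emph{closed under rounding} if the following holds. For any
$h\in\cH$, and any map $\rho$ that rounds each coordinate down to a finite grid
containing $0$, some $h'\in\cH$ satisfies $h'(\bt)\ge h(\rho(\bt))$ for all $\bt$.
\end{definition}

A \emph{$\beta$-approximation oracle} maps each finitely supported $\bP$ to some
$h_{\bP}\in\cH$ with $h_{\bP}(\bP)\ge\beta\cdot\opt(\bP)$. If computation is not a
concern, we may take $\beta=1$. When the supremum is not attained, this costs an
arbitrarily small additive error, which we ignore.

\subsection{Metrics for Probability Distributions}

Let $\TV$ be the total variation distance, $H^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$
the squared Hellinger distance, and $\KL$ the relative entropy. Both $\TV$ and $H^2$
are jointly convex, and neither increases when the same random map is applied to both
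arguments. Every hypothesis, and hence $\opt$, is $1$-Lipschitz in $\TV$.
For product distributions:
\begin{equation}\label{eq:tensor}
\TV(\bP,\bQ)\le\sum_i\TV(P_i,Q_i)~,\qquad \TV(\bP,\bQ)^2\le2\sum_iH^2(P_i,Q_i)~,
\end{equation}
and $\KL(\bP\|\bQ)=\sum_i\KL(P_i\|Q_i)$.

A set $\cC$ of product distributions on a finite domain is \emph{convex} if the tuples
$(P_1,\dots,P_n)$ of its members form a convex set. The \emph{projection} of $\bR$ onto
a compact convex $\cC$ is the $\bP\in\cC$ that minimizes $\KL(\bP\|\bR)$. The next
lemma is Csisz\'ar's Pythagorean inequality, applied to the distributions that give
mass $P_i(y)/n$ to each pair $(i,y)$.

\begin{lemma}[Csisz\'ar~\cite{Csiszar}]\label{lem:proj}
Let $\bP$ be the projection of $\bR$ onto a compact convex $\cC$. If $\bD\in\cC$ and
$\KL(\bD\|\bR)<\infty$, then $\KL(\bD\|\bP)\le\KL(\bD\|\bR)$.
\end{lemma}

\subsection{Concentration Inequality}

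\begin{lemma}[Hoeffding, Azuma]\label{lem:azuma}
If $X$ lies in an interval of length $c$, then $\ln\E[e^{X}]\le\E[X]+c^2/8$.
If each of $M$ martingale differences lies, given the past, in an interval of length
$c$, then their sum exceeds $c\sqrt{M\ln(1/\delta)/2}$ with probability at most $\delta$.
\end{lemma}

\section{Problems with Finite Domain}\label{sec:finite}

\subsection{A General Sample Complexity Bound}

This section assumes no monotonicity. Suppose we know a convex set that contains the
true distribution, and the optimal value is at least $v$ throughout the set. The next
theorem shows how to earn $v-\epsilon$ on the true distribution.

\begin{theorem}\label{thm:core}
Suppose $|T_i|\le k$ for all $i$. Let $\cC$ be a known compact convex set of product
distributions that contains $\bD$, and let $\bP\mapsto h_{\bP}$ be any map from $\cC$
to functions $\bT\to[0,1]$. Suppose that, for a sufficiently large constant $C$, the
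number of samples is:
\[
N\ge C\cdot\frac{n}{\epsilon^2}\log\frac k\delta~.
\]
Then the algorithm below finds $\bP^1,\dots,\bP^N\in\cC$ such that, with probability at
least $1-\delta$:
\[
\frac1N\sum_{j=1}^Nh_{\bP^j}(\bD)\ \ge\ \frac1N\sum_{j=1}^Nh_{\bP^j}(\bP^j)-\epsilon~.
\]
\end{theorem}

\paragraph{Algorithm.}
Let $\bs^1,\dots,\bs^N$ be the samples, and let $\bP^1$ be the projection of the
uniform distribution onto $\cC$. In round $j=1,\dots,N$, let $h_j=h_{\bP^j}$ and do the
following.
\begin{enumerate}
\item \emph{Reweight.} Let $Q^j$ be the distribution on $\bT$ with
$Q^j(\bt)\propto\bP^j(\bt)\,e^{-\epsilon h_j(\bt)}$. It need not be a product distribution.
\item \emph{Restore independence.} Let $R^j_i$ be the law of $t_i$ under $Q^j$
conditioned on $t_1=s^j_1,\dots,t_{i-1}=s^j_{i-1}$. Let
$\bR^j=R^j_1\times\dots\times R^j_n$.
\item \emph{Project.} Let $\bP^{j+1}$ be the projection of $\bR^j$ onto $\cC$.
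\end{enumerate}

The reason for the second step is the chain rule. Because $\bD$ is a product
distribution, it gives $\E_{\bs^j}[\KL(\bD\|\bR^j)]=\KL(\bD\|Q^j)$. The proof uses a
high-probability form of this identity.

\subsection{Proof of Theorem~\ref{thm:core}}

Let $\Phi_j=\KL(\bD\|\bP^j)$. Lemma~\ref{lem:proj} gives $\Phi_1\le n\ln k$.
Consider a round with $\Phi_j<\infty$. Then $\bs^j$ is in the support of $\bP^j$, so the
second step is well defined. For $0\le i\le n$, let:
\[
W_i(t_1,\dots,t_i)=\E_{\mathbf y\sim\bP^j}
\big[e^{-\epsilon h_j(t_1,\dots,t_i,y_{i+1},\dots,y_n)}\big]\in[e^{-\epsilon},1]~.
\]
Then $R^j_i(y)=P^j_i(y)\,e^{\xi_{ji}(y)}$, where:
\[
\xi_{ji}(y)=\ln W_i(s^j_1,\dots,s^j_{i-1},y)-\ln W_{i-1}(s^j_1,\dots,s^j_{i-1})~.
\]
By Lemma~\ref{lem:proj}, $\Phi_{j+1}$ is finite as well, and:
\begin{equation}\label{eq:drop}
\Phi_j-\Phi_{j+1}\ge\KL(\bD\|\bP^j)-\KL(\bD\|\bR^j)
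=\sum_{i=1}^n\E_{y\sim D_i}\big[\xi_{ji}(y)\big]~.
\end{equation}
Evaluated at the sample itself, the same functions telescope. By Lemma~\ref{lem:azuma}:
\begin{equation}\label{eq:telescope}
\sum_{i=1}^n\xi_{ji}(s^j_i)=-\epsilon h_j(\bs^j)-\ln W_0
\ge\epsilon\big(h_j(\bP^j)-h_j(\bs^j)\big)-\frac{\epsilon^2}8~.
\end{equation}

Now reveal the $nN$ values $s^j_i$ one at a time, ordered by $j$ and then by $i$. The
function $\xi_{ji}$ is determined before $s^j_i$ is revealed, and its range lies in an
interval of length $\epsilon$. By independence, $s^j_i$ has law $D_i$ given the past.
Likewise, $h_j$ is determined before $\bs^j$ is revealed. Let
$\Delta=\sqrt{nN\ln(2/\delta)/2}$. By Lemma~\ref{lem:azuma}, with probability at least
$1-\delta$:
\[
\sum_{j,i}\Big(\xi_{ji}(s^j_i)-\E_{y\sim D_i}\big[\xi_{ji}(y)\big]\Big)\le\epsilon\Delta~,
\qquad\sum_j\big(h_j(\bs^j)-h_j(\bD)\big)\le\Delta~.
\]
Sum Eqn.~\eqref{eq:drop} and Eqn.~\eqref{eq:telescope} over $j$, and use
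$\Phi_{N+1}\ge0$. We get:
\[
\frac1N\sum_{j=1}^N\big(h_j(\bP^j)-h_j(\bD)\big)
\le\frac{n\ln k}{\epsilon N}+\frac\epsilon8+\frac{2\Delta}N~.
\]
This is at most $\epsilon$ for the stated number of samples. \qed

\section{Weakly Monotone Problems}

\subsection{Sample Complexity Bounds}\label{sec:bounds}

We begin with the upper bounds. The constants in them are universal.

\begin{theorem}\label{thm:main}
For any weakly monotone problem with $|T_i|\le k$ for all $i$, there is an algorithm
that returns an $\epsilon$-additive approximation with probability at least $1-\delta$,
and whose number of samples is:
\[
O\Big(\frac n{\epsilon^2}\log\frac{nk}\delta\Big)~.
\]
\end{theorem}

\begin{theorem}\label{thm:approx}
For any $\alpha$-monotone problem with a $\beta$-approximation oracle, we can find
$h\in\cH$ with $h(\bD)\ge\alpha\beta\cdot\opt(\bD)-\epsilon$, with probability at least
$1-\delta$, from:
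\begin{enumerate}
\item[(a)] $O\big(\frac n{\epsilon^2}\log\frac{nk}{\epsilon\delta}\big)$ samples, if
$|T_i|\le k$ for all $i$;
\item[(b)] $O\big(\frac n{\epsilon^2}\log\frac{n}{\epsilon\delta}\big)$ samples, if
$\bT=[0,1]^n$ and the problem is closed under rounding.
\end{enumerate}
The algorithm makes at most one oracle call per sample. It returns one of the oracle's
answers, or in case (b) its rounded version.
\end{theorem}

The next two theorems show that some dependence on the domain is unavoidable, and that
the one in Theorem~\ref{thm:main} is nearly the best possible. They are proved in
Appendices~\ref{app:infinite} and~\ref{app:finite}.

\begin{theorem}\label{thm:infinite}
There is a problem on $[0,1]^2$ with $\opt(\bD)=1$ for every product distribution, and
with the following property. For any $N$, any $\gamma>0$, and any algorithm that takes
$N$ samples, there is a product distribution on which the algorithm's expected reward
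is at most $\gamma$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There are constants $c,C>0$ such that the following holds for all $n\ge16$ and
$k\ge n^C$. There is a weakly monotone problem with $|T_i|\le k$ whose sample complexity
for $\epsilon=\delta=10^{-3}$ is at least:
\[
c\cdot\frac{n\log k}{\log(n\log k)}~.
\]
\end{theorem}

The factor $n/\epsilon^2$ in Theorem~\ref{thm:main} is also needed, already for
single-item auctions~\cite{GHZ}, whose values can be discretized to $O(1/\epsilon)$
points~\cite{DHP}. For $\alpha<1$, Appendix~\ref{app:approx} proves a single lower bound
that matches Theorem~\ref{thm:approx}(a) up to a constant factor.

\begin{theorem}\label{thm:tight}
For every $0<\alpha<1$, there are $c,C>0$ such that the following holds for all
$n\ge2$, $\epsilon\le c$, and $k\ge(n/\epsilon)^C$. There is an $\alpha$-monotone problem
with $|T_i|\le k$ such that any algorithm with at most
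$c\cdot\frac{n\log k}{\epsilon^2}$ samples has, for some $\bD$, probability at least
$\frac12$ of returning $h$ with $h(\bD)<\alpha\cdot\opt(\bD)-\epsilon$.
\end{theorem}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:approx}}

We will get error $O(\epsilon)$ with failure probability $O(\delta)$, which suffices
after rescaling. The algorithm uses three independent batches of samples. The first
defines a convex set, the second is given to Theorem~\ref{thm:core}, and the third
selects one hypothesis.

Call an ordered pair $(\bP,\bQ)$ \emph{close} if there is a product distribution $\bM$ with:
\[
\sum_i\TV(P_i,M_i)\le\epsilon~,\qquad\sum_iH^2(M_i,Q_i)\le\epsilon^2~.
\]
By Eqn.~\eqref{eq:tensor}, this implies $\TV(\bP,\bQ)\le3\epsilon$. We use this
condition because it is convex in the marginals. It is preserved when the same
coordinatewise random map is applied to $\bP$ and $\bQ$.

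The next lemma is a version of the sandwich argument of~\cite{GHTZ}. We prove it in
Section~\ref{sec:sandwich}.

\begin{lemma}\label{lem:sandwich}
Let $\bE$ be the product empirical distribution of
$N_0\ge C\cdot\frac n{\epsilon^2}\log\frac n\delta$ samples, for a sufficiently large
constant $C$. With probability at least $1-\delta$, there are
$\bE^+\succeq\bE\succeq\bE^-$ such that $(\bE^+,\bD)$ and $(\bE^-,\bD)$ are close.
\end{lemma}

Form $\bE$ from the first batch, and assume the conclusion of the lemma. If $\bT$ is
finite, let $\bG=\bT$ and let $\rho$ be the identity. Otherwise, let $G_i$ consist of
$0$ and the support of $E_i$, and let $\rho$ round down to
$\bG=G_1\times\dots\times G_n$. In both cases $\rho$ is nondecreasing and
$\rho\bE=\bE$. Among product distributions on $\bG$, define:
\[
\cC=\big\{\bP:\ \bP\succeq\bP'\text{ for some $\bP'$ such that $(\bE,\bP')$ is close}\big\}~.
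\]
The witness $\bM$ may be taken on $\bG$, by applying $\rho$ to it. The constraints on
$(\bP,\bP',\bM)$ are closed and convex, so $\cC$ is compact and convex.

\begin{lemma}\label{lem:set}
We have $\rho\bD\in\cC$. Every $\bP\in\cC$ satisfies
$\opt(\bP)\ge\alpha\cdot\opt(\bD)-6\epsilon$.
\end{lemma}

\begin{proof}
Let $K$ be a downward kernel with $K\bE^+=\bE$. Apply $K$ and then $\rho$ to the close
pair $(\bE^+,\bD)$. This shows that $(\bE,\rho K\bD)$ is close. Since
$\rho\bD\succeq\rho K\bD$, the first claim follows.

Next, let $\bP\in\cC$ with witness $\bP'$, and let $K'$ be a downward kernel with
$K'\bE=\bE^-$. Then $\bP\succeq K'\bP'$, and:
\[
\TV(K'\bP',\bD)\le\TV(\bP',\bE)+\TV(\bE^-,\bD)\le6\epsilon~.
\]
Hence $\opt(\bP)\ge\alpha\cdot\opt(K'\bP')\ge\alpha\cdot\opt(\bD)-6\epsilon$.
\end{proof}

Apply $\rho$ to the second batch to get samples from $\rho\bD$. Run the algorithm of
Section~\ref{sec:finite} on $\bG$, with the set $\cC$ and the oracle. With probability
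at least $1-\delta$, the oracle's answers satisfy:
\begin{align*}
\frac1N\sum_jh_j(\rho\bD)
&\ge\frac1N\sum_jh_j(\bP^j)-\epsilon&&\text{(Theorem~\ref{thm:core})}\\
&\ge\frac\beta N\sum_j\opt(\bP^j)-\epsilon&&\text{(guarantee of the oracle)}\\
&\ge\alpha\beta\cdot\opt(\bD)-7\epsilon~.&&\text{(Lemma~\ref{lem:set})}
\end{align*}

For Theorem~\ref{thm:main}, we have $\alpha=\beta=1$ and $\rho\bD=\bD$. The errors
$\opt(\bD)-h_j(\bD)$ are nonnegative, so at least half of them are at most
$14\epsilon$. Choose $\lceil\log_2\frac1\delta\rceil$ of the hypotheses at random,
estimate their rewards to within $\epsilon$ from $O(\epsilon^{-2}\log\frac1\delta)$ fresh
samples, and return the best.

For Theorem~\ref{thm:approx}(a), estimate the rewards of all $N$ hypotheses from
$O(\epsilon^{-2}\log\frac N\delta)$ fresh samples, and return the best. For part (b),
do the same after replacing each $h_j$ by $h_j'\in\cH$ with $h'_j\ge h_j\circ\rho$.
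In this case $|G_i|\le N_0+1$, so
$N=O(\frac n{\epsilon^2}\log\frac n{\epsilon\delta})$ is enough. \qed

\subsection{Application: Approximation Algorithms for Adaptive Probing}

Consider a possibly randomized policy that takes a sequence of actions, each of which
may reveal a coordinate of $\bt\in[0,1]^n$. Suppose the feasible action sequences do
not depend on $\bt$, and each has a reward in $[0,1]$ that is nondecreasing in $\bt$.
Examples include probing a limited number of coordinates to find a large one, optimal
stopping in an order of one's choice, and online selection under any feasibility
constraint, with normalized rewards.

Given a policy and a downward kernel $K$, pass each revealed value through $K$ before
showing it to the policy. On $\bD$, the new policy acts as the old one does on $K\bD$,
and earns at least as much. So the problem is weakly monotone and closed under
rounding. By Theorem~\ref{thm:approx}(b), \emph{any} $\beta$-approximation algorithm for
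finitely supported distributions yields reward $\beta\cdot\opt(\bD)-\epsilon$ from
$O(\frac n{\epsilon^2}\log\frac n{\epsilon\delta})$ samples of an arbitrary product
distribution. The general reductions in~\cite{GHTZ,ZN,HG,HKS} reach
$\tilde O(n/\epsilon^2)$ on such distributions by using exact optimization, or an
approximation algorithm whose policies are themselves monotone.

\subsection{Sandwiching the Empirical Distribution: Proof of Lemma~\ref{lem:sandwich}}
\label{sec:sandwich}

By symmetry, it suffices to construct $\bE^-$ with probability at least $1-\delta/2$.
Each $D_i$ is the image of the uniform distribution on $[0,1]$ under a nondecreasing
map, and such maps preserve dominance and closeness. So we may assume that each $D_i$
is uniform.

Fix a coordinate $i$, and let $F$ be its empirical CDF. Let $E_i^-$ be the distribution
whose CDF is the least concave majorant of $F$ on $[0,1]$. This is Grenander's
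estimator; see~\cite{GP} for its behavior on uniform samples. Then $E_i\succeq E_i^-$,
and $E_i^-$ has a nonincreasing density $f$. For $0<\lambda<1$, let:
\[
m_i(\lambda)=\int_0^1\big(|f(y)-1|-\lambda\big)_+\,dy~.
\]

\paragraph{A Tail Bound.}
The density $f$ is nonincreasing, and $F$ has the same affine majorants as its least
concave majorant. Therefore:
\[
m_i(\lambda)=\sup_{y\in[0,1]}\big[F(y)-(1+\lambda)y\big]
+\sup_{y\in[0,1]}\big[(1-\lambda)y-\big(1-F(1-y)\big)\big]~.
\]
Let $\Pi(y)$ be a Poisson process of rate $N_0$. For any real $a$, the process
$\exp\big(a\Pi(y)-(e^a-1)N_0y\big)$ is a martingale of mean one. Take $a=\pm\lambda$, and
use $e^\lambda-1\le\lambda(1+\lambda)$ and $1-e^{-\lambda}\ge\lambda(1-\lambda)$. By the
maximal inequality, each of
\[
\sup_y\big[\Pi(y)-(1+\lambda)N_0y\big]\qquad\text{and}\qquad
\sup_y\big[(1-\lambda)N_0y-\Pi(y)\big]
\]
exceeds $x$ with probability at most $e^{-\lambda x}$. Each of these events is monotone
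under adding points, and $N_0$ is a median of $\Pi(1)$. So conditioning on $\Pi(1)=N_0$
at most doubles its probability. It follows that
$\Pr[N_0\lambda m_i(\lambda)>x]\le4e^{-x/2}$, and hence:
\begin{equation}\label{eq:mgf}
\E\big[e^{N_0\lambda m_i(\lambda)/4}\big]\le5~.
\end{equation}

\paragraph{The Witness.}
Let $g$ be $f-1$ clipped to $[-\epsilon,\epsilon]$, and let $M_i$ have density
$1+g-\int g\ge0$. We have $|\int g|\le\|f-1-g\|_1=m_i(\epsilon)$. Together with
$(\sqrt x-1)^2\le(x-1)^2$, this gives:
\[
\TV(E_i^-,M_i)\le m_i(\epsilon)~,\qquad
H^2(M_i,D_i)\le\frac12\int g^2\le\int_0^\epsilon m_i(\lambda)\,d\lambda~.
\]

\paragraph{Summing over the Coordinates.}
Let $\lambda_0=\frac\epsilon{4n}$ and
$Z_i=\frac{N_0}{\ln(4n)}\int_{\lambda_0}^\epsilon m_i(\lambda)\,d\lambda$. This is the average
of $N_0\lambda m_i(\lambda)$ under the probability measure
$\frac{d\lambda}{\lambda\ln(4n)}$ on $[\lambda_0,\epsilon]$. By Eqn.~\eqref{eq:mgf} and
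Jensen's inequality, $\E[e^{Z_i/4}]\le5$. Let $S=4(n\ln5+\ln\frac4\delta)$. The
coordinates are independent, so Markov's inequality shows that, with probability at
least $1-\delta/2$:
\[
\sum_iN_0\,\epsilon\,m_i(\epsilon)\le S~,\qquad\sum_iZ_i\le S~.
\]
The stated number of samples ensures $N_0\ge2S\ln(4n)/\epsilon^2$. Thus
$\sum_im_i(\epsilon)\le\epsilon$. Finally, since $m_i(\lambda)\le m_i(\epsilon)+\epsilon$:
\[
\sum_iH^2(M_i,D_i)\le\lambda_0(\epsilon+n\epsilon)+\frac{S\ln(4n)}{N_0}\le\epsilon^2~.
\]
So $(\bE^-,\bD)$ is close. \qed

\section{Future Directions and Other Related Works}

\paragraph{The Remaining Gap for Exact Monotonicity.}
For $\alpha=1$, our bounds do not match in all parameters. At constant $\epsilon$, they
differ by a factor $\log(n\log k)$. We also do not know whether $\log k$ must multiply
$1/\epsilon^2$, as it does for every fixed $\alpha<1$. By the construction in
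Appendix~\ref{app:approx}, a better algorithm would have to use more than a lower bound
on the optimal value over a convex set.

\paragraph{Running Time.}
Besides the oracle calls, the algorithm computes expectations under known product
distributions and solves convex programs over the marginals. We have treated both
steps as exact and have not analyzed their running time.

\paragraph{Uniform Convergence.}
Holzman, Moran, and Shlimovich~\cite{HMS} study when the probabilities of all events in
a class can be estimated simultaneously on product spaces. Weak monotonicity gives no
such guarantee, since adding the constant hypothesis $1$ makes any class weakly
monotone. It would be interesting to characterize the weakly monotone problems that are
learnable on infinite domains.

\appendix

\section{Infinite Domains: Proof of Theorem~\ref{thm:infinite}}\label{app:infinite}

A \emph{type} is a triple $(\ell,s,u)$ of a \emph{position} $\ell\in[0,1)$, a \emph{slot}
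$s\in\mathbb N$, and \emph{shares} $u\in(\mathbb R/\mathbb Z)^{\mathbb N}$. Identify the
set of types with $[0,1]$ by a Borel isomorphism. Two types $x=(\ell,s,u)$ and
$y=(\ell',s',v)$ are \emph{linked} if:
\[
u_{s'}+v_s=\ell\ell'\pmod 1~.
\]
There is a hypothesis $h_A$ for each countable set $A$ of positions. It equals $0$ if
$x$ and $y$ are linked and $\ell,\ell'\notin A$, and equals $1$ otherwise. An algorithm
lists $A$ as a measurable function of its samples and its randomness.

\paragraph{The Optimal Value.}
Given a product distribution, let $A$ contain the atoms of the two distributions of
positions. Suppose $h_A=0$ with positive probability. Then there are slots $s,s'$ such
that, conditioned on these slots and on both positions being outside $A$, the types are
linked with probability $p>0$. Draw $x_1,x_2$ and $y_1,y_2$ independently from the two
conditional distributions. By two applications of the Cauchy--Schwarz inequality, all
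four pairs are linked with probability at least $p^4$. In that event, the alternating
sum of the four equations gives:
\[
(\ell_1-\ell_2)(\ell_1'-\ell_2')=0\pmod1~.
\]
The left side has absolute value less than $1$, so $\ell_1=\ell_2$ or
$\ell'_1=\ell'_2$. This has probability zero, since the conditional distributions of
positions have no atoms. The contradiction shows that $h_A$ has expected reward $1$.

\paragraph{The Hard Distributions.}
Let $d\ge2N/\gamma$. For $s,s'\in[d]$, draw $\ell_s$, $\ell'_{s'}$, and $w_{ss'}$
independently and uniformly from $[0,1)$. Let $D_1$ and $D_2$ be uniform over the types
\[
x_s=\big(\ell_s,\,s,\,(w_{ss'})_{s'\in[d]}\big)\qquad\text{and}\qquad
y_{s'}=\big(\ell'_{s'},\,s',\,(\ell_s\ell'_{s'}-w_{ss'})_{s\in[d]}\big)~,
\]
respectively, with the remaining shares set to zero. Every $x_s$ is linked to every
$y_{s'}$.

Condition on the slots of the samples. Unless both $x_s$ and $y_{s'}$ were sampled, the
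algorithm sees at most one of the two shares of $\ell_s\ell'_{s'}$. These single shares
are uniform and independent of each other, of the positions, and of the other shares
seen. Hence, given the samples, the positions of the unsampled types are still
independent and uniform. Almost surely none of them is in the algorithm's set $A$, and
then $h_A(\bD)\le2N/d\le\gamma$. Averaging over $\bD$ proves the theorem. \qed

\medskip
The marginals here have supports of size $d$, and $\Omega(d)$ samples are needed.
So $k$ in Theorem~\ref{thm:main} must be the size of the known domain; it cannot be
replaced by the size of an unknown support.

\section{Weakly Monotone Problems: Proof of Theorem~\ref{thm:lower}}\label{app:finite}

On a finite domain, types can be linked by accident, and these accidents would make the
optimal value fluctuate. We multiply eight centered copies of a penalty for linked
pairs, which makes the fluctuations very small. We then add a scoring rule whose
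curvature exceeds them.

\subsection{The Domain}

Let $L=n\ln(k+1)$. If $C$ is large enough, then $L\ge10^5$ and $k\ge L^{1000}$. Set:
\[
b=\Big\lfloor\frac n{16}\Big\rfloor~,\qquad q=\lceil2L^{32}\rceil~,\qquad
d=\Big\lfloor\frac{\ln k}{20\ln q}\Big\rfloor\ge1~,\qquad m=\lfloor k^{0.9}\rfloor~.
\]
We show that more than $bd/64=\Omega(L/\log L)$ samples are needed.

A type is now a tuple $(\ell,a,s,u)\in[m]\times[b]\times[d]\times\mathbb Z_q^d$ of a
position, a \emph{label}, a slot, and shares. There are $k_0=mbdq^d\le k$ types.
Identify them with $T_i=[k_0]$ in order of position, so that each position occupies a
block of $k_0/m$ consecutive integers. Given $\sigma:[m]^2\to\mathbb Z_q$, define for
$x=(\ell,a,s,u)$ and $y=(\ell',a',s',v)$:
\[
g(x,y)=\one[a=a']\cdot\Big(\one\big[u_{s'}+v_s=\sigma(\ell,\ell')\big]-\frac1q\Big)~.
\]

\begin{lemma}\label{lem:disc}
There is a $\sigma$ such that the following holds for all $0<\mu\le1$. If $p,p'$ are
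measures on types, each with total mass at most $1$ and with mass at most $\mu$ on every
position, then:
\[
\Big|\sum_{x,y}p(x)p'(y)g(x,y)\Big|\le\sqrt{6\mu\ln(k+1)}~.
\]
\end{lemma}

\begin{proof}
Choose $\sigma$ uniformly at random. An \emph{$M$-set} is a set of at most $M$ types with
distinct positions. For two $M$-sets $X,Y$, the sum of $g$ over $X\times Y$ has at most
$M^2$ terms. They are independent and centered, and each lies in an interval of length
one. By Hoeffding's inequality, the sum exceeds $M^2\sqrt{3\ln(k+1)/M}$ in absolute value
with probability at most $2(k+1)^{-6M}$. There are at most $(k+1)^{2M}$ pairs of
$M$-sets, and $\sum_{M\ge1}2(k+1)^{-4M}<1$. So some $\sigma$ satisfies all these bounds.

Now let $M=\lfloor1/\mu\rfloor\ge1/(2\mu)$. The vector $Mp$ has total mass at most $M$ and
mass at most one on each position. It is therefore a convex combination of indicators
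of $M$-sets, and so is $Mp'$. The lemma follows by bilinearity.
\end{proof}

Fix such a $\sigma$. Given $\bP$, call a position $\ell$ \emph{light} in coordinate $i$ if
every interval $I\subseteq[m]$ of positions that contains $\ell$ has $P_i$-mass at most
$128|I|/m$. Call it \emph{heavy} otherwise. Each coordinate has at most $m/64$ heavy
positions. Indeed, a minimal cover of them by violating intervals covers no position
more than twice, so its total length is at most $2m/128$.

\subsection{The Hypotheses}

\paragraph{The Scoring Rule.}
Let $S_P(z)=\Pr_{t\sim P}[t>z]$. With sums over $i\in[n]$ and $z\in[k_0]$, define:
\begin{gather*}
\psi_{\bP}(\bt)=\frac1{nk_0}\sum_{i,z}\Big(2S_{P_i}(z)\one[t_i>z]-S_{P_i}(z)^2\Big)\in[-1,1]~,\\
\Psi(\bD)=\frac1{nk_0}\sum_{i,z}S_{D_i}(z)^2~,\qquad
B(\bD,\bP)=\frac1{nk_0}\sum_{i,z}\big(S_{D_i}(z)-S_{P_i}(z)\big)^2~.
\end{gather*}
This is a form of the ranked probability score (see~\cite{GR}). The function $\Psi$ is
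monotone under dominance, and $\psi_{\bP}(\bD)=\Psi(\bD)-B(\bD,\bP)$.

\begin{lemma}\label{lem:curv}
We have $\TV(\bD,\bP)^2\le n^2k^2B(\bD,\bP)$. If some $D_i$ has mass $\mu\ge768/m$ on a
position that is light in coordinate $i$, then $B(\bD,\bP)\ge\mu^3/L^2$.
\end{lemma}

\begin{proof}
Let $\Gamma_i(z)=S_{P_i}(z)-S_{D_i}(z)$ for all integers $z$; it vanishes outside $[k_0]$.
Then $\TV(D_i,P_i)\le\sum_z|\Gamma_i(z)|$. The first claim follows from
Eqn.~\eqref{eq:tensor} and the Cauchy--Schwarz inequality.

For the second, let $w=\lfloor\mu m/768\rfloor$, so $w\ge1$ and $w\ge\mu m/1536$. Pair the
$wk_0/m$ integers just before the position's block with the $wk_0/m$ integers just after
it. For each such pair $z<z'$, the interval $(z,z']$ contains the block and meets at most
$3w$ positions. Its $D_i$-mass is at least $\mu$, and its $P_i$-mass is at most
$384w/m\le\mu/2$. So $\Gamma_i(z')-\Gamma_i(z)\ge\mu/2$, and
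$\Gamma_i(z)^2+\Gamma_i(z')^2\ge\mu^2/8$. Summing over the pairs gives
$B(\bD,\bP)\ge\mu^3/(12288n)\ge\mu^3/L^2$.
\end{proof}

\paragraph{The Penalty.}
Arrange $16b$ of the coordinates into eight groups of $b$ ordered pairs. For each group
$j$, define $f_j(\bt)$, which depends on $\bP$, as follows. Find the first pair $(x,y)$ in
the group whose labels agree. If there is one and both its positions are light, let
$f_j(\bt)=g(x,y)$. Otherwise let $f_j(\bt)=0$. Thus $f_j\in[-\frac1q,1-\frac1q]$.

Suppose each $D_i$ has mass at most $\mu\le1$ on each of its light positions. By
independence, a pair contributes to $f_j(\bD)$ the probability that no earlier pair
agrees, times a sum of the form in Lemma~\ref{lem:disc}. Hence:
\begin{equation}\label{eq:f}
|f_j(\bD)|\le b\sqrt{6\mu\ln(k+1)}\le\frac L2\sqrt\mu~.
\end{equation}
For $\bD=\bP$ we may take $\mu=128/m$, which gives $|f_j(\bP)|\le1/q$. Define:
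\[
r_{\bP}(\bt)=\prod_{j=1}^8\big(f_j(\bt)-f_j(\bP)\big)\in[-1,1]~,\qquad
h_{\bP}=\frac{2+\psi_{\bP}-r_{\bP}}4\in[0,1]~.
\]
The problem $\cH$ consists of $h_{\bP}$ for all product distributions $\bP$.

\subsection{Weak Monotonicity}

\begin{lemma}\label{lem:absorb}
For all product distributions $\bD$ and $\bP$, we have $r_{\bP}(\bD)\ge-B(\bD,\bP)$.
\end{lemma}

\begin{proof}
Write $B=B(\bD,\bP)$. Let $\mu$ be the largest mass of any $D_i$ on one of its light
positions, or $768/m$ if that is larger. The groups are independent, so
$r_{\bP}(\bD)=\prod_j\Delta_j$, where $\Delta_j=f_j(\bD)-f_j(\bP)$. By the range of $f_j$ and
Eqn.~\eqref{eq:f}:
\[
|\Delta_j|\le\TV(\bD,\bP)\le1~,\qquad|\Delta_j|\le L\sqrt\mu~,\qquad\Delta_j\ge-\frac2q~.
\]
We apply Lemma~\ref{lem:curv} in each of three cases.

If $\mu=768/m$, use the first bound for two factors and the second for the other six.
Since $m=\lfloor k^{0.9}\rfloor$ and $k\ge L^{1000}$, we get
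$|r_{\bP}(\bD)|\le n^2k^2B\cdot(768L^2/m)^3\le B$.

If $768/m<\mu\le L^{-10}$, then $|r_{\bP}(\bD)|\le L^8\mu^4\le\mu^3/L^2\le B$.

If $\mu>L^{-10}$, then $B\ge L^{-32}\ge2/q$. A negative product has a negative factor, so
$r_{\bP}(\bD)\ge-2/q\ge-B$.
\end{proof}

We have $4h_{\bP}(\bD)=2+\Psi(\bD)-B(\bD,\bP)-r_{\bP}(\bD)$, and the last two terms vanish
when $\bP=\bD$. By Lemma~\ref{lem:absorb}, $\opt(\bD)=(2+\Psi(\bD))/4$. So the problem is
weakly monotone. Moreover:
\begin{equation}\label{eq:regret}
\opt(\bD)-h_{\bP}(\bD)\ge\frac{r_{\bP}(\bD)}4~.
\end{equation}

\subsection{The Hard Distributions}

Do the following independently for each pair of coordinates. For $a\in[b]$ and
$s,s'\in[d]$, draw $\ell_{as},\ell'_{as'}\in[m]$ and $w_{ass'}\in\mathbb Z_q$ independently
and uniformly. Let the two marginals be uniform over the $bd$ types
\[
\big(\ell_{as},\,a,\,s,\,(w_{ass'})_{s'}\big)\qquad\text{and}\qquad
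\big(\ell'_{as'},\,a,\,s',\,(\sigma(\ell_{as},\ell'_{as'})-w_{ass'})_s\big)~,
\]
respectively. Coordinates outside the groups are constant. On the support of $\bD$, any
pair with equal labels has $g=1-1/q$. In particular, $f_j\ge0$ there.

Suppose an algorithm takes $N\le bd/64$ samples and returns $h_{\bP}$. As in
Appendix~\ref{app:infinite}, the positions of the unsampled types remain uniform given
the samples. So each of them is heavy for $\bP$ with conditional probability at most
$1/64$.

Draw a fresh $\bt\sim\bD$. Its labels and slots are uniform, and independent of $\bD$ and
$\bP$. With probability $(1-(1-1/b)^b)^8\ge(1-1/e)^8>0.025$, every group has a pair with
equal labels. Condition on labels and slots for which this happens. The first such
pairs involve $16$ types. Each of them was sampled with probability at most
$N/(bd)\le1/64$, and is unsampled and heavy with probability at most $1/64$. So all $16$
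are light with probability at least $1/2$. Since $|f_j(\bP)|\le1/q$:
\[
\E\big[r_{\bP}(\bD)\big]\ge\E\Big[\prod_jf_j(\bt)\Big]-\frac8q
\ge0.0125\Big(1-\frac1q\Big)^8-\frac8q\ge0.012~.
\]
By Eqn.~\eqref{eq:regret}, the expected error is at least $0.003$ for some $\bD$. An
algorithm that succeeds with $\epsilon=\delta=10^{-3}$ has expected error at most
$0.002$. \qed

\section{Approximately Monotone Problems: Proof of Theorem~\ref{thm:tight}}
\label{app:approx}

To gain the factor $1/\epsilon^2$, we let each stored bit be weakly correlated with many
types. We use the majority encoding known from random access codes (see~\cite{ALMO}). Set:
\[
\kappa=\frac{\min\{\alpha,1-\alpha\}}{100}~,\quad r=\Big\lfloor\frac n2\Big\rfloor~,\quad
b=\Big\lfloor r\Big(\frac{\kappa}{100\epsilon}\Big)^2\Big\rfloor~,\quad
d=\Big\lfloor\frac{\log_2k}2\Big\rfloor~,\quad m=2^d~.
\]
For suitable $c$ and $C$, we have $\epsilon\le\kappa$, $b\ge4r$, $d\ge30/\kappa$, and:
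\[
2d\sqrt r\,m^{-0.4}\le\epsilon~,\qquad db\le m^{0.9}~,\qquad rdb^4\le\frac m4~,\qquad
m^{-0.1}\le\frac{0.1}{\sqrt b}~.
\]
We show that $N\le\kappa db/200=\Theta(n\log k/\epsilon^2)$ samples are not enough.

\paragraph{The Problem.}
Form $r$ pairs of coordinates, and ignore any remaining coordinate. Positions are vectors
in $\mathbb F_2^d$. Let $\sigma(\ell,\ell')=(-1)^{\langle\ell,\ell'\rangle}$; this matrix has
spectral norm $\sqrt m$. In each pair, the first type is
$(\ell,u)\in\mathbb F_2^d\times\{\pm1\}^d$ and the second is
$(\ell',s)\in\mathbb F_2^d\times[d]$. Both domains have size at most $k$; order them
arbitrarily.

Call a set of positions \emph{small} if its size is at most $m^{0.9}$. Given small sets
$A=(A_1,\dots,A_r)$, let $z_j=u_s\,\sigma(\ell,\ell')\,\one[\ell,\ell'\notin A_j]$, evaluated
on pair $j$. The class contains the hypotheses:
\[
h_A=\alpha+\epsilon-\kappa\sin\Big(\frac1{\sqrt r}\sum_{j=1}^rz_j\Big)~.
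\]
For each small $A_1$, it also contains the indicator that $\ell'\in A_1$ in the first pair.

Under a product distribution, the expectation of the sine is
$\operatorname{Im}\prod_j\varphi_j$, where $\varphi_j=\E[e^{\mathrm iz_j/\sqrt r}]$. Since
$z_j\in\{-1,0,1\}$:
\begin{equation}\label{eq:char}
|\varphi_j|\le1~,\qquad\operatorname{Re}\varphi_j\ge1-\frac1{2r}~,\qquad
\operatorname{Im}\varphi_j=\E[z_j]\sin\frac1{\sqrt r}~.
\end{equation}

\paragraph{Approximate Monotonicity.}
Given $\bP$, let $A_j$ contain the positions of mass more than $2m^{-0.9}$ in either
coordinate of pair $j$. This set is small. For each $s$, the contribution to $\E[z_j]$ has
the form $p^\top\sigma p'$, where $p$ and $p'$ have $\ell_1$-norm at most $1$ and
$\ell_\infty$-norm at most $2m^{-0.9}$. So $|\E[z_j]|\le d\sqrt m\cdot2m^{-0.9}$, and:
\[
\Big|\operatorname{Im}\prod_j\varphi_j\Big|\le\sum_j|\operatorname{Im}\varphi_j|
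\le2d\sqrt r\,m^{-0.4}\le\epsilon~.
\]
Thus $\alpha\le\opt(\bP)\le1$ for every $\bP$, and the problem is $\alpha$-monotone.

\paragraph{The Hard Distributions.}
Independently for each pair, draw uniform independent positions $\ell_{sa}$ for
$s\in[d]$ and $a\in[b]$. The second type is $(\ell_{sa},s)$ for a uniform $(s,a)$. The first
type is $(\ell,u)$, where $\ell$ is uniform and $u_s$ is the sign of
$Y_s=\sum_a\sigma(\ell,\ell_{sa})$, with ties broken toward $+1$. Since $db\le m^{0.9}$, one of
the indicators shows that $\opt(\bD)=1$.

Consider two events. The first is that, for every pair and every $s$, no nonempty
subfamily of at most four of $\ell_{s1},\dots,\ell_{sb}$ sums to zero. It fails with
probability at most $rdb^4/m\le1/4$.

The second is that every set $A_j$ named by the algorithm contains at most $\kappa db$ of
the $db$ positions drawn for pair $j$. To bound its failure probability, fix $j$, the
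algorithm's randomness, and the samples of all other coordinates. Then $A_j$ is one of at
most $k^{2N}\le2^{6dN}$ fixed small sets. The probability that any of them contains more
than $\kappa db$ of the positions is at most:
\[
2^{6dN}\cdot2^{db}\cdot m^{-0.1\kappa db}\le2^{db(1-0.07\kappa d)}\le2^{-db}\le\frac1{4r}~.
\]
So both events hold with probability at least $1/2$. Assume that they do.

\paragraph{The Reward of the Algorithm.}
If the algorithm returns an indicator, its reward is at most $\kappa<\alpha-\epsilon$.
Suppose it returns $h_A$. By the first event, the terms of $Y_s$ are four-wise independent
uniform signs. So $\E[Y_s^2]=b$ and $\E[Y_s^4]\le3b^2$, and H\"older's inequality gives
$\sqrt{b/3}\le\E|Y_s|\le\sqrt b$. If $A_j$ were empty, we would have:
\[
\E[z_j]=\frac1{db}\sum_s\E|Y_s|\in\Big[\frac1{\sqrt{3b}},\frac1{\sqrt b}\Big]~.
\]
Let $b_s$ be the number of indices $a$ with $\ell_{sa}\in A_j$. By pairwise independence
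and the second event, excluding these types changes $\E[z_j]$ by at most
$\frac1{db}\sum_s\sqrt{b_s}\le\sqrt{\kappa/b}$. Excluding $\ell\in A_j$ changes it by at most
$m^{-0.1}$ more. As $\kappa\le1/200$, we get $0.4/\sqrt b\le\E[z_j]\le1.2/\sqrt b$.

By Eqn.~\eqref{eq:char}, the argument of $\varphi_j$ lies between
$\operatorname{Im}\varphi_j\ge0.3/\sqrt{rb}$ and $2\operatorname{Im}\varphi_j\le2.4/\sqrt{rb}$.
Therefore $\prod_j\varphi_j$ has argument in $[0.3\sqrt{r/b},\,\pi/2]$, and modulus at least
$(1-\frac1{2r})^r\ge\frac12$. Its imaginary part is at least
$0.09\sqrt{r/b}\ge9\epsilon/\kappa$. Hence
$h_A(\bD)\le\alpha-8\epsilon<\alpha\cdot\opt(\bD)-\epsilon$. Averaging over $\bD$ proves the
theorem. \qed

\end{document}
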